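\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Does the root matter?\\ {\Large The complexity of subtree prune and regraft distances}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subtree prune and regraft (SPR) distance counts the moves needed to turn one phylogenetic tree into another. Here, we study how fast it can be computed. We first show that, for every $\varepsilon>0$, a distance $k$ between rooted trees with $n$ leaves can be computed in time $O(2^{\varepsilon k})+n^{O(1)}$. This uses the recent subexponential algorithm for 3-SAT, and also applies to the TBR distance. Then we show that the unrooted SPR distance can simulate every nondeterministic linear-time computation. An algorithm with running time $2^{O(k)}n^{O(1)}$ would therefore give single-exponential algorithms for all problems in the class NLIN. Finally, we answer two questions of DasGupta et al.\ about weighted trees. The linear-cost SPR distance is NP-hard for uniquely labelled leaves, and its known approximation ratio $2$ is optimal under the hypothesis of Bansal and Khot.
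\end{abstract}

\section{Introduction}
Trees inferred from different genes of the same species often disagree. One cause is lateral gene transfer, which detaches a subtree of a gene tree and attaches it somewhere else. This operation is called a subtree prune and regraft (SPR) move. The smallest number of moves between two trees, their SPR distance, is used to estimate how many such events took place. It is also the natural distance for inference programs that search through trees by SPR moves. We write $n$ for the number of leaves and $k$ for the number of moves allowed.

For rooted trees, the distance is NP-hard to compute, but it has a static description by agreement forests (Bordewich and Semple, 2005). The same holds for the tree bisection and reconnection (TBR) distance between unrooted trees (Allen and Steel, 2001). This has led to a long series of branching algorithms. Up to polynomial factors, the running times include $2.42^k$ for rooted SPR (Whidden et al., 2013) and $3^k$ for TBR (Chen et al., 2015), later improved to $2.3391^k$ and $2.846^k$ (Mestel et al., 2024). See Shi et al.\ (2026) for recent work on the rooted case. To our knowledge, all published bounds are exponential in $k$, and it has been open how small the base can be.

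Much less is known about the SPR distance between unrooted trees. It is NP-hard (Hickey et al., 2008), and exhaustive search takes time $2^{O(n\log n)}$. The polynomial kernel of Bonet and St.~John (2010) gives time $2^{O(k\log k)}+n^{O(1)}$. No algorithm with running time $2^{O(k)}n^{O(1)}$, or even $2^{O(n)}$, is known. Whidden and Matsen (2019) gave examples in which the usual properties of agreement forests fail. They suspected that recovering a shortest sequence is NP-hard even if its underlying forest is given.

If the edges have lengths, a move can be charged for the distance that the subtree travels. DasGupta et al.\ (1999) gave a $2$-approximation for this linear-cost distance, and proved NP-hardness when leaf labels may be repeated. Hardness for unique labels and the possibility of a better ratio are listed as open problems by DasGupta et al.\ (2008).

In Section~\ref{sec:rooted}, we show that the base for rooted SPR and TBR can be made arbitrarily close to $1$. We do this by a short reduction to 3-SAT that uses only linearly many variables. Section~\ref{sec:unrooted} contains the main construction. It shows that the unrooted SPR distance is as hard as any problem whose solutions can be checked in linear time, and it confirms the suspicion of Whidden and Matsen. In Section~\ref{sec:weighted}, we answer the two questions about the linear-cost distance.

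\section{Preliminaries}
\subsection{Trees and moves}
A \emph{tree on $X$} is a tree whose nodes have degree $1$ or $3$, and whose leaves are bijectively labelled by $X$. In a \emph{rooted} tree, one fixed label of $X$ is the root, and all edges are directed away from it. The \emph{restriction} of a tree to $Y\subseteq X$ is the subtree spanned by $Y$, with its nodes of degree $2$ suppressed. In the rooted case we keep the directions, and suppress only nodes of indegree and outdegree $1$.

\begin{definition}
Let $u$ be an internal node with a neighbour $v$. An \emph{SPR move} deletes the edge $uv$, suppresses $u$, subdivides an edge of the component not containing $v$ with a new node $u'$, and adds the edge $u'v$. We say that it \emph{destroys} $u$ and \emph{creates} $u'$. In a rooted tree, $v$ must be a child of $u$. A \emph{TBR move} on an unrooted tree may reattach both ends of the deleted edge.
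\end{definition}

The reverse of an SPR move is an SPR move that destroys $u'$ and creates $u$. We denote the three distances by $d_{\mathrm{SPR}}$ (unrooted), $d_{\mathrm{rSPR}}$ (rooted) and $d_{\mathrm{TBR}}$.

\subsection{Agreement forests}
\begin{definition}
An \emph{agreement forest} of trees $T_1,\dots,T_t$ on $X$ is a partition of $X$ with two properties. All trees have the same restriction to each block, and in each tree the subtrees spanned by the blocks are node-disjoint.
\end{definition}

\begin{proposition}[Allen and Steel, 2001; Bordewich and Semple, 2005]\label{prop:AF}
Let $d$ be the TBR distance of two unrooted trees, or the rSPR distance of two rooted trees. A smallest agreement forest has $d+1$ blocks. Moreover, the trees can be replaced in polynomial time by two trees with the same distance and at most $28d+O(1)$ leaves.
\end{proposition}

\subsection{Complexity}
The Exponential Time Hypothesis was recently refuted by a $2^{o(N)}$ time algorithm for 3-SAT with $N$ variables (3-SAT preprint, 2026). See Kundu et al.\ (2026) for other consequences in parameterized complexity. Together with the sparsification lemma of Impagliazzo et al.\ (2001), it gives the following statement. We use it as a black box, and only in Section~\ref{sec:rooted}.

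\begin{proposition}\label{prop:SAT}
For all fixed $w$ and $\varepsilon>0$, satisfiability of a CNF formula with $N$ variables and at most $w$ literals per clause can be decided in time $O(2^{\varepsilon N})$.
\end{proposition}

All our reductions are deterministic, so our algorithms use randomness only if the SAT algorithm does.

We write $[m]=\{0,\dots,m-1\}$, and denote composition of maps by juxtaposition. An \emph{input of size $m$} consists of a fixed number of maps $[m]\to[m]$. The class NLIN contains the problems that a nondeterministic random access machine accepts in $O(m)$ steps, using integers of magnitude $O(m)$. An example is \textsc{Subgraph Isomorphism}, where $m$ is the total number of vertices and edges: guess the image of every vertex and edge, and check the result. Exhaustive search solves each problem in NLIN in time $2^{O(m\log m)}$.

\begin{proposition}[Grandjean and Olive, 2004]\label{prop:NLIN}
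Every problem in NLIN is defined by a sentence $\exists f_1\cdots\exists f_r\,\forall x\,\varphi(x)$, where the $f_i$ range over the maps $[m]\to[m]$. Here $\varphi$ is a fixed Boolean combination of equalities $s(x)=t(x)$, in which $s$ and $t$ are compositions of the $f_i$, the input maps, the successor map and the constant map $0$.
\end{proposition}

\section{Rooted trees}\label{sec:rooted}
Agreement forests can be described with one variable for each edge of $T_1$, and constraints for small sets of leaves. This is the basis of the integer programs of Wu (2009) and van Wersch et al.\ (2022). These constraints involve whole paths, so their width is unbounded. We show that a small amount of guessing makes the width constant. The first lemma is standard.

\begin{lemma}\label{lem:four}
A partition of $X$ is an agreement forest of $T_1,\dots,T_t$ unless one of the following exists:
\begin{itemize}
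\item a set of at most four labels in one block, on which two of the trees have different restrictions;
\item labels $a,b$ in one block and $c,d$ in another, such that the $a$--$b$ path meets the $c$--$d$ path in one of the trees.
\end{itemize}
If either exists, the partition is not an agreement forest.
\end{lemma}
\begin{proof}
A tree, rooted or not, is determined by its restrictions to sets of at most four labels. The subtree spanned by a block is the union of the paths between its labels.
\end{proof}

\begin{lemma}\label{lem:CNF}
Fix an integer $L\geq1$. Given $k$ and trees $T_1,\dots,T_t$ with $n$ leaves, we can construct at most $16^{n/L}$ CNF formulas, each in polynomial time, with $O(n)$ variables and at most $12L$ literals per clause. One of them is satisfiable if and only if there is an agreement forest with at most $k+1$ blocks.
\end{lemma}
\begin{proof}
A set $S$ of edges of $T_1$ partitions $X$ according to the components of $T_1-S$, into at most $|S|+1$ blocks. Every agreement forest with $j+1$ blocks arises from a set of $j$ edges, because its blocks span disjoint subtrees. Hence we look for a set $S$ with $|S|\leq k$ whose partition is an agreement forest. We use one variable per edge to describe $S$.

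Root $T_1$ if necessary. Repeatedly take a lowest node with at least $L$ remaining descendants, counting itself, put it in a set $Z$, and remove it with its descendants. Then $|Z|\leq 2n/L$, and each component of $T_1-Z$ has fewer than $L$ nodes. Cut the subtree spanned by $Z$ at its branching nodes and at the nodes of $Z$. This gives at most $2|Z|$ paths, which we call \emph{sections}. Each section has at most $L$ edges.

We make one formula for each way of declaring which sections meet $S$. There are at most $2^{4n/L}$ declarations, and each can be enforced by clauses of width at most $L$.

Consider the path in $T_1$ between labels $a$ and $b$. If it avoids $Z$, it has fewer than $L$ edges. Otherwise, its part between the first and the last node of $Z$ is a union of sections, and the rest has at most $2L$ edges. Given the declaration, whether $a$ and $b$ share a block thus depends on at most $2L$ variables. Each obstruction in Lemma~\ref{lem:four} concerns at most six pairs of labels. It can therefore be excluded by a bounded number of clauses of width at most $12L$.

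Finally, $|S|\leq k$ is checked by a tree of binary adders with $O(n)$ gates. We express this circuit by clauses of width $3$, with one new variable per gate.
\end{proof}

\begin{theorem}\label{thm:rooted}
Let $\varepsilon>0$. A smallest agreement forest of $t$ rooted or unrooted trees with $n$ leaves can be found in time $2^{\varepsilon n}(tn)^{O(1)}$. For two trees, whether $d_{\mathrm{rSPR}}\leq k$ and whether $d_{\mathrm{TBR}}\leq k$ can be decided in time $O(2^{\varepsilon k})+n^{O(1)}$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:CNF} with $L\geq 8/\varepsilon$, for each $k<n$. By Proposition~\ref{prop:SAT}, each formula can be decided in time $O(2^{\varepsilon n/2})$. A satisfying assignment is found by fixing the variables one at a time. This proves the first statement.

For the second, first apply the reduction of Proposition~\ref{prop:AF}. If more than $28k+O(1)$ leaves remain, the distance exceeds $k$. Otherwise, use the first statement with $\varepsilon/29$.
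\end{proof}

\section{Unrooted trees}\label{sec:unrooted}
In an unrooted tree, either end of an edge may move. If both ends have to move, the edge spends some time joining an old location to a new one. With $m$ such edges, the tree stores a permutation of $m$ elements during this time. We will use other edges to test equations between permutations that are stored in this way.

\subsection{Sockets}
We first restrict the moves that a short sequence can make. The terms panel and socket are borrowed from Whidden and Matsen (2016), but we do not use their results.

\begin{definition}
A \emph{socket system} consists of at least two \emph{panels}, a set of \emph{sockets} that each lie on one panel, and two matchings $M,M'$ on the sockets. Each matching forms a spanning tree on the panels, and each socket is covered by at least one of them. A socket is \emph{old} if only $M$ covers it, \emph{new} if only $M'$ covers it, and \emph{permanent} otherwise.

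A \emph{direct sequence} changes $M$ into $M'$ by steps that move one end of one edge from an old socket to an unused new socket. Every matching in the sequence must form a spanning tree on the panels.
\end{definition}

As $|M|=|M'|$, there are equally many old and new sockets. This number is the length of any direct sequence.

For a panel with $p$ sockets, take a path with $4p$ inner nodes, and attach a leaf to each inner node. Label the two ends, and give each socket $\sigma$ four consecutive attached leaves $a_\sigma,b_\sigma,c_\sigma,d_\sigma$. The \emph{socket edge} of $\sigma$ joins the neighbours of $b_\sigma$ and $c_\sigma$. For a matching $K$, let $T(K)$ be the union of these caterpillars, in which the socket edge of every covered socket is subdivided, and the subdividing nodes are joined according to $K$. Then $T(K)$ is a tree exactly when $K$ forms a spanning tree on the panels. It has at most six leaves per socket.

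\begin{lemma}\label{lem:tight}
If a socket system has $k$ old sockets, then $d_{\mathrm{SPR}}(T(M),T(M'))\geq k$. The SPR sequences of length $k$ between these trees correspond exactly to the direct sequences.
\end{lemma}
\begin{proof}
Each step of a direct sequence gives an SPR move. Conversely, take an SPR sequence of length at most $k$. In each of its trees, let $Q_\sigma$ be the subtree spanned by $a_\sigma,b_\sigma,c_\sigma,d_\sigma$. In a tree $T(K)$, these subtrees are pairwise node-disjoint, and $Q_\sigma$ has nine nodes if $K$ covers $\sigma$, and eight otherwise.

Say that a move \emph{breaks} $\sigma$ if it destroys a node of $Q_\sigma$, and call $\sigma$ \emph{intact} until this first happens. A move that does not break $\sigma$ leaves $Q_\sigma$ unchanged or subdivides one of its edges. Hence the subtrees of the intact sockets stay disjoint, and each move breaks at most one intact socket.

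Every old socket must be broken, because its subtree shrinks from nine nodes to eight. So the sequence has length exactly $k$, each move breaks an intact old socket, and the new sockets stay intact throughout.

The subtree of a new socket $\sigma$ is therefore subdivided exactly once. This happens on the socket edge, since both the $b_\sigma$--$c_\sigma$ path and the $a_\sigma$--$d_\sigma$ path become longer. There are $k$ new sockets and $k$ moves. Thus every move creates its node on the socket edge of a different new socket.

Now apply this conclusion to the reversed sequence. It shows that every move of the original sequence destroys the middle node of $Q_\sigma$ for an old socket $\sigma$, and deletes the edge at this node that lies outside $Q_\sigma$. By induction, every tree in the sequence has the form $T(K)$, and each move takes one end of an edge of $K$ from an old socket to an unused new one.
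\end{proof}

\subsection{Guided and free edges}
In a direct sequence, each end of an edge moves at most once. We now simulate edges that follow long prescribed routes. A \emph{route} is a list of pairs of distinct panels, called \emph{positions}, in which consecutive pairs intersect.

\begin{definition}
A \emph{routing problem} has a set of panels, which contains a \emph{hub} $\omega$ and disjoint sets $I$ of \emph{inputs} and $O$ of \emph{outputs}, with $|I|=|O|$ and $\omega\notin I\cup O$. It has a set of \emph{guided edges}, each with a given route, and one \emph{free edge} for each input.

A \emph{solution} chooses a bijection $W\colon I\to O$, and gives the free edge of each input $q$ one of the routes
\[
\{\omega,q\},\ \{q,W(q)\},\ \{\omega,W(q)\}\qquad\text{or}\qquad\{\omega,q\},\ \{\omega,W(q)\}.
\]
It then moves all edges from the start to the end of their routes, advancing one edge by one position at a time. The edges must form a spanning tree on the panels at all times.
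\end{definition}

The first and last graphs do not depend on these choices, and we assume that both are spanning trees. The \emph{size} of the problem is the number of panels plus the total length of the given routes.

\begin{lemma}\label{lem:routes}
A routing problem of size $s$ can be converted in polynomial time to a socket system with $O(s)$ sockets, which has a direct sequence if and only if the routing problem has a solution. Every edge of $M$ contains an old socket.
\end{lemma}
\begin{proof}
For each input, let $M$ join an old socket on it to an old socket on the hub. For each output, let $M'$ join a new socket on it to a new socket on the hub. An edge of the first kind becomes an edge of the second kind in two steps. Of the four ways to do this, one passes through a loop at the hub, which is not allowed. The others give the two routes of a free edge.

Now consider a guided edge. Repeating positions does not affect solvability. After at most doubling the length of the route, we can therefore write it as $\{x_0,x_1\},\{x_1,x_2\},\dots,\{x_L,x_{L+1}\}$ with $L\geq1$. Add panels $u_1,\dots,u_{L-1}$, and put $u_0=x_0$ and $u_L=x_{L+1}$. For $1\leq i\leq L$, put a permanent socket on $x_i$. Match it to an old socket on $u_{i-1}$ in $M$, and to a new socket on $u_i$ in $M'$. We call the edge at this permanent socket \emph{link} $i$.

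In a direct sequence, link $i$ moves exactly once, and it must move to its partner in $M'$. In particular, the free edges cannot use the new sockets of the links. Link $i+1$ cannot move before link $i$, because this would isolate $u_i$.

Suppose that exactly the first $i$ links have moved. Then the links form the edge $\{x_i,x_{i+1}\}$, subdivided by $u_i$ if $0<i<L$, and all other added panels are pendant. Subdivisions and pendant panels do not affect whether a graph is a tree. So moving the links in order is the same as advancing the guided edge.
\end{proof}

\subsection{Checking equations}
\begin{definition}
A \emph{permutation system} of order $m$ has unknown permutations $\pi_B$ of $[m]$, and equations
\begin{equation}\label{eq:word}
g_\ell\,\pi_{B_\ell}\cdots g_2\,\pi_{B_2}\,g_1\,\pi_{B_1}=h,
\end{equation}
where $\ell\geq1$, and $g_1,\dots,g_\ell,h$ are given maps $[m]\to[m]$. Its \emph{length} is the total number of occurrences of unknowns. Its \emph{digraph} has a node for each index $B$, and a separate arc $B_j\to B_{j+1}$ for each equation and each $j<\ell$. The system is \emph{unambiguous} if this digraph is acyclic and has at most one directed path between any two nodes.
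\end{definition}

A solution of a routing problem may advance the guided edges in any order. Unambiguity ensures that this freedom cannot be used to mix different equations.

\begin{lemma}\label{lem:equations}
An unambiguous permutation system of order $m$ and bounded length can be converted in polynomial time to a routing problem of size $O(m)$, which has a solution if and only if the system has one.
\end{lemma}
\begin{proof}
For each $B$, first add the \emph{trivial equation} $c\,\pi_B=c$, where $c$ is a constant map. This changes neither the solutions nor the digraph.

For each $B$ and $x\in[m]$, we take inputs $B^-(x),\bar B^-(x)$ and outputs $B^+(x),\bar B^+(x)$. We write $B^-$ and $B^+$ for the corresponding sets of $m$ panels. For each equation $e$ and $z\in[m]$, we take a further panel $e(z)$, called a \emph{terminal}. Each output or terminal $p$ has one guided edge, which starts at $\{\omega,p\}$. The first graph is thus a star.

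The route of a guided edge is the list of positions that it takes in the following schedule. For each equation $e$ in turn, written as in~\eqref{eq:word}, do the following.
\begin{enumerate}
\item For all $y$ and $j<\ell$, move the edge of $B_j^+(y)$ to $\{B_j^+(y),B_{j+1}^-(g_j(y))\}$. For all $y$, move the edge of $B_\ell^+(y)$ to $\{B_\ell^+(y),e(g_\ell(y))\}$.
\item For each $x$ in turn, move the edge of $e(h(x))$ to $\{\omega,B_1^-(x)\}$ and back.
\item Undo the moves of step 1.
\end{enumerate}
After the last equation, do the following for each $B$.
\begin{enumerate}\setcounter{enumi}{3}
\item For all $y$, move the edge of $B^+(y)$ to $\{B^+(y),\bar B^-(y)\}$.
\item For all $x$, move the edge of $\bar B^+(x)$ to $\{\omega,B^-(x)\}$.
\end{enumerate}
The size is $O(m)$. In the last graph, $\bar B^-(y)$ is pendant at $B^+(y)$, and every other panel is joined to the hub. So this graph is a spanning tree as well.

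\medskip\noindent\textbf{From permutations to a routing.}
Suppose that the $\pi_B$ solve the system. First move the free edges to the positions $\{B^-(x),B^+(\pi_B(x))\}$ and $\{\bar B^-(\pi_B(x)),\bar B^+(x)\}$. This is allowed because the inputs are pendant. Then follow the schedule, viewing the tree as hanging from the hub.

During steps 1, 3 and 4, each input has its output as parent. Each output has as parent the hub, a terminal, a barred input, or an input of the next unknown in the equation. Barred outputs and terminals have the hub as parent. As the digraph is acyclic, following parents always leads to the hub, so the graph is a tree. Step 2 is allowed because, by~\eqref{eq:word}, the panel $B_1^-(x)$ lies below $e(h(x))$.

After step 4, the path
\[
B^-(x),\quad B^+(\pi_B(x)),\quad \bar B^-(\pi_B(x)),\quad \bar B^+(x)
\]
hangs from the hub by its last panel. Step 5 hangs it by its first panel instead. Now each of its two outputs lies below the corresponding input, so both free edges can move to their final positions.

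\medskip\noindent\textbf{From a routing to permutations.}
Take any solution of the routing problem, with bijection $W$. Define a digraph $D$ on the panels other than the hub. It has an arc $q\to W(q)$ for each input $q$. It also has an arc $B^+(y)\to p$ whenever $\{B^+(y),p\}$, with $p\neq\omega$, is on the route of the edge of $B^+(y)$. Terminals and barred outputs have no outgoing arcs.

At any moment, removing the hub leaves a forest. Its edges are arcs of $D$, and at most one of them leaves each panel. Hence each component has a unique sink, which all its panels reach by directed paths. An edge can move from $\{\omega,e(z)\}$ to $\{\omega,q\}$ only if $q$ is in the component of $e(z)$. All moves of step 2 occur at some moment, so
\begin{equation}\label{eq:path}
\text{for each equation $e$ and each $x$, there is a path in $D$ from $B_1^-(x)$ to $e(h(x))$.}
\end{equation}

By the trivial equations, each panel of $B^-$ reaches $B^+$ in $D$. So $W$ maps unbarred inputs to unbarred outputs. By counting, it maps barred inputs to barred outputs. In particular, barred panels reach only barred panels.

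We claim that $W(B^-)=B^+$ for all $B$. As the digraph of the system is acyclic, we may assume this for all proper descendants of $B$. Let $q\in A^-$ satisfy $W(q)\in B^+$. By the assumption, every unbarred output that $q$ reaches belongs to $B$ or to a proper descendant of $B$. Since $q$ reaches $A^+$, the index $A$ is one of these. It cannot be a proper descendant, for then $W(q)$ would lie in $A^+$. Hence $A=B$, and the claim follows by counting.

We can now define $\pi_B$ by $W(B^-(x))=B^+(\pi_B(x))$. The terminals of $e$ are entered only from $B_\ell^+$, so a path as in~\eqref{eq:path} traces a directed path from $B_1$ to $B_\ell$ in the digraph of the system. By unambiguity, this path consists of the arcs of $e$. Following it applies $\pi_{B_1},g_1,\dots,\pi_{B_\ell},g_\ell$ to $x$, and the result is $h(x)$. So all equations hold.
\end{proof}

Unambiguity is easy to arrange.

\begin{lemma}\label{lem:copies}
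Suppose that no equation of a permutation system contains the same unknown twice. Then the system can be made unambiguous by tripling its length, without changing whether it has a solution.
\end{lemma}
\begin{proof}
For each unknown $\pi$, introduce an unknown $\pi^*$. Replace each occurrence of $\pi$ by a fresh copy $\pi'$, and add the equation $\pi^*\pi'=\mathrm{id}$. This forces all copies of $\pi$ to be equal. The new digraph consists of disjoint paths, together with an arc from each copy of $\pi$ to the sink $\pi^*$. No path contains two copies of the same unknown, so the system is unambiguous.
\end{proof}

The \emph{underlying forest} of an SPR sequence is obtained by deleting the edges that the sequence moves. The following result confirms the suspicion of Whidden and Matsen (2019) about recovering the moves from this forest.

\begin{proposition}
Finding a shortest SPR sequence between two unrooted trees is NP-hard, even if the underlying forest of a shortest sequence is given.
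\end{proposition}
\begin{proof}
We reduce from $3$-edge-colouring of cubic graphs, which is NP-complete (Holyer, 1981). Identify the half-edges with $[m]$. Let $\nu$ send a half-edge to the number of its vertex, let $o$ send it to the other half of its edge, and let $c$ take the values $0,1,2$ at each vertex. The graph has a $3$-edge-colouring, namely $c\pi$, exactly when the system
\[
\nu\pi=\nu,\qquad \pi\rho=\mathrm{id},\qquad c\,\pi\,o\,\rho=c
\]
has a solution $\pi,\rho$. Lemmas~\ref{lem:tight}--\ref{lem:copies} turn it into two trees and a number $k$, such that the distance is $k$ if a colouring exists, and larger otherwise. In the first case, every shortest sequence is direct, and its underlying forest consists of the caterpillars. Given a polynomial-time algorithm, we run it with this forest and a time limit, and check whether it returns a valid sequence of length $k$.
\end{proof}

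\subsection{Nondeterministic linear time}
It remains to express a problem in NLIN by permutation systems. Olive (1998) showed that NLIN can be described by conjunctions of equations. We give a direct argument, which is short because we can afford to try $2^{O(m)}$ cases.

\begin{lemma}\label{lem:NLIN}
Fix a problem in NLIN. For an input of size $m\geq4$, we can list in time $2^{O(m)}$ a set of unambiguous permutation systems of order $m$ and bounded length. The input is accepted if and only if one of them has a solution.
\end{lemma}
\begin{proof}
Start with the sentence of Proposition~\ref{prop:NLIN}. Try all ways of giving a truth value to each equality at each $x$, such that $\varphi$ is true everywhere. There are $2^{O(m)}$ ways. In each case, we are left with a bounded number of conditions of the form ``$s(x)=t(x)$ for all $x\in Y$'' or ``$s(x)\neq t(x)$ for all $x\in Y$'', for known non-empty sets $Y$. If $y$ is a fixed map from $[m]$ onto $Y$, a condition of the first form is the equation $sy=ty$.

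For the second form, write the elements of $[m]$ with three digits in base $b=\lfloor\sqrt m\rfloor$, and let $\delta_i$ give the $i$-th digit. Try all ways of choosing, for each $x\in Y$, a digit in which $s(x)$ and $t(x)$ differ. After splitting $Y$, we may assume that this is digit $i$ throughout. Since $b(b-1)\leq m$, there are maps $\alpha,\beta\colon[m]\to[m]$ such that $(\alpha(z),\beta(z))$ ranges over exactly the pairs of distinct digits. With a new unknown map $w$, the condition becomes
\[
\delta_i\,s\,y=\alpha w,\qquad \delta_i\,t\,y=\beta w.
\]

We now have a bounded number of equations between compositions of given and unknown maps. Name the subterms by new unknowns. Then each equation can be written as $f=g$ with $g$ given, or as $f_1f_2=f_3$ with three distinct unknowns. Here we equate or copy unknowns by $\iota f=f'$, where $\iota$ is a new unknown with the equation $\iota=\mathrm{id}$.

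Every map $f\colon[m]\to[m]$ can be written as $F\pi$, with $F$ non-decreasing and $\pi$ a permutation. There are fewer than $4^m$ non-decreasing maps, so we can try all choices of $F$ for all unknowns. An equation $f=g$ becomes $F\pi=g$. With a new unknown permutation $\rho$, an equation $f_1f_2=f_3$ becomes the pair
\[
\pi_3\rho=\mathrm{id},\qquad F_1\pi_1F_2\pi_2\rho=F_3.
\]
No equation contains an unknown twice, so Lemma~\ref{lem:copies} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:unrooted}
Fix a problem in NLIN. For an input of size $m$, we can list in time $2^{O(m)}$ a set of triples $(T,T',k)$, where $T,T'$ are unrooted trees with $O(m)$ leaves and $k=O(m)$. The input is accepted if and only if $d_{\mathrm{SPR}}(T,T')\leq k$ for one of the triples.
\end{theorem}
\begin{proof}
Inputs with $m<4$ can be decided directly. For the others, apply Lemmas~\ref{lem:NLIN}, \ref{lem:equations}, \ref{lem:routes} and~\ref{lem:tight}, in this order.
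\end{proof}

\begin{corollary}\label{cor:unrooted}
If the unrooted SPR distance can be computed in time $2^{O(k)}n^{O(1)}$, or in time $2^{O(n)}$, then every problem in NLIN can be solved in time $2^{O(m)}$. If it can be computed in time $2^{o(k\log k)}n^{O(1)}$, or in time $2^{o(n\log n)}$, then every problem in NLIN can be solved in time $2^{o(m\log m)}$. In particular, this applies to \textsc{Subgraph Isomorphism} with $m$ vertices and edges in total.
\end{corollary}

\section{Weighted trees}\label{sec:weighted}
In this section, trees are unrooted and have non-negative edge weights. Suppressing a node adds the weights of its two edges, and subdividing an edge splits its weight. The \emph{cost} of an SPR move is the weighted distance between the old and the new point of attachment. For two trees of equal total weight, the \emph{linear-cost distance} $d_{\mathrm{lin}}$ is the least total cost of changing one into the other.

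Let $G$ be a bipartite graph with sides $U$ and $V$, both of size $N$. Let $s(G)$ be the least integer $s\geq0$ for which the sides can be numbered $u_1,\dots,u_N$ and $v_1,\dots,v_N$ such that $i<j+s$ for every edge $u_iv_j$.

We take one leaf for each edge of $G$, two leaves for each vertex, and one extra leaf $z$. For a vertex $u$, let $C(u)$ consist of its two leaves and the leaves of its edges. The \emph{weight} of a set of leaves in a tree is the weight of the edge that cuts off exactly this set, or $0$ if there is no such edge. Let $T_U$ be a tree in which the sets $C(u)$ with $u\in U$ have weight $1$, and all other edges have weight $0$. It exists because these sets are disjoint. Define $T_V$ in the same way.

\begin{lemma}\label{lem:linear}
We have $d_{\mathrm{lin}}(T_U,T_V)=N+s(G)$.
\end{lemma}
\begin{proof}
Moving a subtree across an internal edge of weight $0$ is free, and performs a nearest neighbour interchange without changing the other weights. These interchanges connect all binary resolutions of a node. Hence trees in which all sets have the same weights are at distance $0$.

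Suppose that two sets $C,C'$ and the other positive sets not containing $z$ are pairwise disjoint. We may then assume that the edges cutting off $C$ and $C'$ meet at a node. If $C$ has weight at least $1$, slide the third subtree at this node over a distance $1$ towards $C$. This transfers one unit of weight from $C$ to $C'$, at cost $1$.

Take a numbering that attains $s=s(G)$. First transfer the weight of $C(u_1),\dots,C(u_s)$ to $\{z\}$. Next, for $j=1,\dots,N-s$, transfer the weight of $C(u_{j+s})$ to $C(v_j)$. The sets involved are disjoint, since $G$ has no edge between $u_{j+s},\dots,u_N$ and $v_1,\dots,v_j$. Lastly, transfer one unit from $\{z\}$ to each of the remaining $s$ sets $C(v_j)$. The total cost is $N+s$.

For the lower bound, take a sequence of cost $\Delta$. Let each subtree slide to its destination at unit speed, so that the sequence takes time $\Delta$. The weights change continuously. At each moment, one bipartition of the leaves loses weight at rate $1$, and one gains weight at rate $1$. In particular, $\Delta\geq N$.

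Let $\tau_1\leq\dots\leq\tau_N$ be the first times at which the sets $C(u)$ have weight $0$. Let $\sigma_1\leq\dots\leq\sigma_N$ be the last times at which the sets $C(v)$ have weight $0$. Number $U$ and $V$ accordingly. By time $\tau_i$, at least $i$ units have been lost. After time $\sigma_j$, at least $N-j+1$ units are gained. Hence $\tau_i\geq i$ and $\Delta-\sigma_j\geq N-j+1$.

If $u_iv_j$ is an edge, then $C(u_i)$ and $C(v_j)$ intersect, neither contains the other, and both miss $z$. So they cannot have positive weight in the same tree, and $\tau_i\leq\sigma_j$. It follows that $\Delta\geq N+i-j+1$ for every edge. Thus $\Delta\geq N+s(G)$.
\end{proof}

We use two known results. The first is that it is NP-complete to decide whether a square $0/1$ matrix can be made triangular by permuting its rows and columns independently (Fertin et al., 2015). The second is due to Bansal and Khot (2009), and we state it in the form given by Bazzi and Norouzi-Fard (2015).

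\begin{proposition}\label{prop:BK}
Assume the Bansal--Khot variant of the Unique Games Conjecture. For all $\delta>0$ and integers $Q\geq1$, it is NP-hard to distinguish the following cases for a bipartite graph with sides $U,V$ of size $N$.
\begin{enumerate}
\item There are partitions $U_1,\dots,U_Q$ of $U$ and $V_1,\dots,V_Q$ of $V$ into parts of size at least $(1-\delta)N/Q$, with no edge between $U_a$ and $V_b$ for $a>b$.
\item There is an edge between any two subsets of $U$ and $V$ of size at least $\delta N$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:weighted}
Computing the linear-cost distance between uniquely labelled weighted trees is NP-hard. Under the hypothesis of Proposition~\ref{prop:BK}, approximating it within $2-\varepsilon$ is NP-hard for every $\varepsilon>0$.
\end{theorem}
\begin{proof}
The biadjacency matrix of $G$ can be made triangular exactly when $s(G)\leq1$. So the first statement follows from Lemma~\ref{lem:linear}.

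In the first case of Proposition~\ref{prop:BK}, number both sides part by part, and put $p=(1-\delta)N/Q$. An edge $u_iv_j$ with $u_i\in U_a$ has $i\leq N-(Q-a)p$ and $j\geq(a-1)p+1$. Hence $s(G)\leq N-(Q-1)p\leq(\delta+1/Q)N$. In the second case, every numbering has an edge between the last $\lceil\delta N\rceil$ vertices of $U$ and the first $\lceil\delta N\rceil$ vertices of $V$. Hence $s(G)\geq(1-2\delta)N$.

By Lemma~\ref{lem:linear}, the distance is at most $(1+\delta+1/Q)N$ in the first case, and at least $(2-2\delta)N$ in the second. The ratio tends to $2$ as $\delta\to0$ and $Q\to\infty$.
\end{proof}

The zero weights are not essential. Equal extra weight on the edge of $z$ in both trees does not affect Lemma~\ref{lem:linear}. Spreading a tiny amount of it over all edges makes every weight positive, and changes the distance by less than $1/2$.

\section{Discussion}
We have seen that the root has a large effect on what SPR moves can express. With a root, a shortest sequence is summarized by a set of edges, and the conditions on this set are local after a little guessing. This gives a subexponential algorithm. Without a root, the intermediate trees can store permutations, and later moves can test equations between them.

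Corollary~\ref{cor:unrooted} is a relative result, and not a lower bound under $\mathrm P\neq\mathrm{NP}$. It says that a single-exponential algorithm for the unrooted distance would be a general method for all of NLIN. We know of no such method. However, the new algorithms for 3-SAT and for nondeterministic Turing machines (Strassle and Subercaseaux, 2026) are a reason to be careful with conjectures here. We have also not proved a converse. For this it would suffice to verify an SPR sequence in nondeterministic linear time.

Lastly, it would be interesting to extend Theorem~\ref{thm:rooted} to the hybridization number of two trees. This number is described by agreement forests that are also acyclic. A cycle can involve arbitrarily many blocks, so Lemma~\ref{lem:four} does not cover this condition.

\end{document}
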